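# Generic uniqueness for nonconvex rate-independent systems, with and without memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rate-independent systems with nonconvex energy have solutions that jump, and these solutions need not be unique. For scalar fields with gradient energy, we prove that nonuniqueness is a phenomenon of codimension one in the load. For all other loads the balanced viscosity solution is unique, it does not depend on the viscosity coefficient, and the vanishing-viscosity limit exists without passing to subsequences. The result holds in every dimension, for nonmonotone loading, and for irreversible models with fatigue. For uniformly convex energies we obtain uniqueness for every load, with Lipschitz memory and no smoothness of the energy. An explicit example shows that this fails for vector-valued states.

## 1. Introduction

We study

$$0\in\partial\Psi_{Hu(t)}(\dot u)+\partial U(u)-\ell(t),\quad u(0)=u_0,\qquad \Psi_y(h)=\int_\Omega\kappa_+(y)h^++\kappa_-(y)h^-. \tag{1}$$

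Here $U$ is the stored energy, $\ell$ is the load, and $Hu$ records the history of $u$. The prototype without memory [13, 15, 17] is

$$\operatorname{Sign}(\partial_tu)-\Delta u+W'(u)\ni\ell, \tag{2}$$

where $W$ is a double-well potential. The fatigue model of Betz [2] is the irreversible case $\kappa_-\equiv\infty$.

### Previous results

*Convex energies.* Mielke and Theil [14] proved uniqueness for uniformly convex $C^3$ energies. Brokate, Krejčí and Schnabel [5] and Mielke and Rossi [12] treated state-dependent dissipation under smoothness and smallness conditions. Betz [2] proved uniqueness for (1) when $\kappa_-\equiv\infty$, $H$ is linear, $\kappa_+$ has two weak derivatives with suitable bounds, and $U$ is uniformly convex with locally Lipschitz second derivative. She points out that her argument breaks down for two-sided friction.

*Nonconvex energies.* Mielke and Zelik [15], Mielke, Rossi and Savaré [13], and Rindler, Schwarzacher and Velázquez [17] construct solutions of (2) by adding a viscosity $\varepsilon\partial_tu$ and letting $\varepsilon\to0$ along a subsequence. The limits in [13] are called balanced viscosity (BV) solutions.

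Order arguments have given several partial results:

- Rossi and Savaré [18] characterize solutions with one degree of freedom under monotone loading.
- Melchionna [10] constructs ordered pairs of energetic solutions.
- Courte and Dondl [8] prove comparison principles for Crandall–Lions solutions of doubly nonlinear equations, and analyse a nonconvex rate-independent ODE.
- Feldman, Kim and Požár [9] and Collins and Feldman [7] obtain uniqueness results for a droplet model under piecewise monotone forcing.

I know of no earlier uniqueness theorem for BV solutions of (2) under general loading in the regime where jumps occur.

### What is new

Here is a special case of the main result, Theorem 1.

> Consider (2) on a bounded Lipschitz domain with Neumann conditions, $W(u)=(u^2-1)^2/4$ and $u_0=-1$. Let $\ell\in C^1([0,T];L^\infty)$ with $\|\ell(0)\|_\infty<1$. For all but countably many $\lambda\in\mathbb R$, the load $\ell+\lambda t$ has exactly one BV solution, up to its values at jump times. The whole family of viscous solutions converges to it.

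Theorem 2 gives uniqueness for every load in the convex case. It covers two-sided friction, Lipschitz $\kappa_\pm$, nonlinear memory and $p$-Laplace energies. Corollary 3 shows that the control-to-state map of Betz's model with quadratic energy is directionally differentiable. Section 8 shows that the exceptional loads in Theorem 1 occur, and that uniqueness is false in the abstract framework of [2].

The proof has two steps. First, the energy inequality forces a solution to respect *stationary* barriers, even during jumps. Second, two solutions are compared by advancing them alternately, each serving as a stationary barrier for the other.

The barrier property is a version of Middleton's no-passing rule [11], and defining solutions by it is in the spirit of De Giorgi's barriers. The counting argument in Section 6 is the one used to prove generic non-fattening of level-set flows.

## 2. Setting and results

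### The energy

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain and $Q=(0,T)\times\Omega$. Where no gradients appear, $\Omega$ may be any finite measure space with separable $L^2$. Fix a viscosity coefficient $\gamma>0$ with $\gamma,1/\gamma\in L^\infty$, and put $\|h\|^2=\int\gamma h^2$.

The energy $U:L^2\to(-\infty,\infty]$ satisfies $U(u_0)<\infty$ and the following conditions.

- **(U1)** The sublevels of $U$ are compact in $L^2$, and $U(v)/\|v\|_2\to\infty$ as $\|v\|_2\to\infty$.
- **(U2)** $U(v\vee w)+U(v\wedge w)\le U(v)+U(w)$.
- **(U3)** There is a continuous nondecreasing $\omega$ with $\omega(0)=0$ such that, with $\rho(h)=\omega(\|h\|_1)\|h\|_1$,
$$U(v+\theta h)\le(1-\theta)U(v)+\theta U(v+h)+\theta\rho(h)\qquad(0<\theta<1).$$

For the examples, let $W:\mathbb R\to[0,\infty]$ be lower semicontinuous, with $W(s)+\Lambda s^2$ convex for some $\Lambda\ge0$ of any size.

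**(E1)** $U(v)=\frac12\mathcal A(v,v)+\int W(v)$. Here $\mathcal A$ is the scalar product of a Hilbert space $V$ that is densely and compactly embedded in $L^2$. We require $v^+\in V$ and $\mathcal A(v^+,v^-)\le0$ for all $v\in V$. The associated operator is denoted by $A$. Examples are coercive symmetric divergence-form operators, fractional Dirichlet Laplacians, and the Dirichlet-to-Neumann operator of antiplane friction.

**(E2)** $U(v)=\int F(\nabla v)+W(v)$ on $W^{1,p}$ or $W_0^{1,p}$, with $p>\max\{1,2d/(d+2)\}$. Here $F$ is finite and convex, $F(\xi)\ge c|\xi|^p-C$, and $W(s)\ge cs^2-C$. Either $W$ is convex, or $F=|\xi|^p/p$ with $p\ge2$.

Conditions (U1) and (U2) are standard for these energies. Convex energies satisfy (U3) with $\omega=0$. In (E1), Ehrling's inequality $\Lambda\|h\|_2^2\le\frac12\mathcal A(h,h)+C\|h\|_1^2$ gives (U3).

In the nonconvex case of (E2), the convexity defect is at most $\theta(1-\theta)(\Lambda\|h\|_2^2-c\|\nabla h\|_p^p)$. Apply the Gagliardo–Nirenberg inequality with exponent $\mu=\frac12(1+\frac1d-\frac1p)^{-1}$, and then Young's inequality. This bounds the bracket by $C(\|h\|_1^2+\|h\|_1^m)$ with $m=2p(1-\mu)/(p-2\mu)>1$, which gives (U3).

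### Memory and stability

Unless stated otherwise, loads belong to $W^{1,1}(0,T;L^\infty)$ and we assume:

**(H)** $Hu(t)=y_0+\int_0^tB(t-s,u(s))\,ds$, with $y_0\in L^2$ and $B:[0,T]\times\mathbb R\to\mathbb R$ bounded and Lipschitz. The functions $\kappa_\pm\ge\kappa_0>0$ are bounded and Lipschitz, except that $\kappa_-\equiv\infty$ is allowed (the *irreversible* case).

The memory is *cooperative* if $B(t,\cdot)$ and $\kappa_-$ are nondecreasing and $\kappa_+$ is nonincreasing. This includes systems without memory, and irreversible damage whose toughness decreases with fatigue. Boundedness of $B$ is no restriction when $W=\infty$ outside a bounded interval.

Given $u$, define the *thresholds* $a,b$ and the functional $R_t$ by

$$a=\ell-\kappa_+(Hu),\qquad b=\ell+\kappa_-(Hu),\qquad R_t(h)=\int b(t)h^--a(t)h^+.$$

Then (1) reads $0\in\partial R_t(\dot u)+\partial U(u)$, and $R_t$ is sublinear. Under (H), finite thresholds belong to $C([0,T];L^\infty)$. This space is contained in $\mathcal C:=L^2(\Omega;C[0,T])$. In the irreversible case, estimates involving $b$ are omitted.

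For $U(v)<\infty$, the *slope* $\mathfrak e(t,v)$ is the least $e\in[0,\infty]$ such that

$$U(v)\le U(v+h)+R_t(h)+\rho(h)+e\|h\|\qquad\text{for all }h\in L^2. \tag{3}$$

By (U3), this is equivalent to the first-order condition

$$\liminf_{\theta\downarrow0}\frac{U(v+\theta h)-U(v)}{\theta}+R_t(h)\ge-e\|h\|\qquad\text{whenever }R_t(h)<\infty. \tag{4}$$

We call $v$ *stable* at time $t$ if $\mathfrak e(t,v)=0$.

Write $\partial U(v)\ge f$ if $U(v)<\infty$ and
$$U(v+h)\ge U(v)+\int fh-\rho(h)\qquad\text{for all }h\ge0.$$
Write $\partial U(v)\le f$ if the same holds for all $h\le0$. By (U2), stability is equivalent to $a(t)\le\partial U(v)\le b(t)$. By (U3), none of these notions depends on the choice of $\omega$.

A load is *admissible* if $u_0$ is stable at time $0$. It is *strictly admissible* if $a(0)+\delta\le\partial U(u_0)\le b(0)-\delta$ for some constant $\delta>0$. We consider only admissible loads.

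### Solutions

A **BV solution** is a function $u$ with $u(0)=u_0$ and $u(t)\in v(\hat t^{-1}(t))$. Here $(\hat t,v):[0,S]\to[0,T]\times L^2$ is a continuous curve with the following properties.

- $\hat t$ is nondecreasing and onto, $v(0)=u_0$, $v\in BV([0,S];L^1)$, and $\sup U(v)<\infty$.
- On $G=\{r:\mathfrak e(\hat t(r),v(r))>0\}$, the function $\hat t$ is locally constant and $v$ is locally absolutely continuous in $L^2$. (The set $G$ is relatively open by Lemma 4.)
- For all $r'<r''$,
$$U(v(r''))+\int_{r'}^{r''}R_{\hat t}(dv)+\int_{G\cap(r',r'')}\mathfrak e(\hat t,v)\|v'\|\,dr\le U(v(r')). \tag{5}$$

The first integral is the limit of the sums $\sum R_{\hat t(r_{k-1})}(v(r_k)-v(r_{k-1}))$. It is the dissipation minus the work of the load.

We use two results of [13, §§3–4], which apply when $\kappa_\pm$ are finite constants and $\ell\in C^1([0,T];L^\infty)$.

1. Solutions of (1) with the added viscous term $\varepsilon\gamma\dot u$ have uniformly bounded energy. As $\varepsilon\to0$ they converge pointwise in time along subsequences, and every limit is a BV solution in the sense of [13].
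2. Every BV solution in that sense comes from a parametrized solution in the sense of [13].

The slope used in [13] is at least as large as ours, by (4). So, after integration by parts in the load term, those solutions satisfy the definition above.

A **strong solution** is a function $u\in W^{1,1}(0,T;L^2)$ with $u(0)=u_0$ that is stable at all times and satisfies $U(u(t))+\int_s^tR_r(\dot u)\,dr\le U(u(s))$ for $s<t$. For $L^2$-valued loads, the solutions in [2] are of this kind.

We prove uniqueness in a larger class, which does not involve $\gamma$.

**Definition.** A **barrier solution** is a function $u\in BV([0,T];L^1)$ with $u(0)=u_0$ and $\sup U(u)<\infty$, nondecreasing in the irreversible case, with the following property. There is a set $D\ni0$ of full measure on which $u$ is stable, such that for all $s<t$ in $D$, all constants $\delta>0$ and all $\psi$,

$$\begin{aligned}
u(s)\le\psi,\quad\partial U(\psi)\ge\max_{[s,t]}a+\delta&\quad\Longrightarrow\quad u(t)\le\psi,\\
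u(s)\ge\psi,\quad\partial U(\psi)\le\min_{[s,t]}b-\delta&\quad\Longrightarrow\quad u(t)\ge\psi.
\end{aligned} \tag{6}$$

Maxima and minima in time are taken pointwise in $x$. We identify solutions that agree for almost every $t$. Such solutions agree outside their countably many jump times.

Finally, the **viscous scheme** with nodes $t_k=k\tau$ starts from $u^0=u_0$ and chooses

$$u^k\in\operatorname*{argmin}_v\Big\{U(v)+R_{t_k}(v-u^{k-1})+\frac{\varepsilon}{2\tau}\|v-u^{k-1}\|^2\Big\}. \tag{7}$$

Put $\bar u=u^k$ on $[t_k,t_{k+1})$. The thresholds in (7) are computed from $H\bar u(t_k)$, which involves only earlier steps.

### Results

**Theorem 1 (nonconvex energies).** *Assume (U1)–(U3) and (H), with cooperative memory. Let $\mathcal N$ be the set of admissible loads that have more than one barrier solution.*

**(a)** *Every admissible load has a barrier solution. Every BV solution, for any $\gamma$, is a barrier solution.*

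**(b)** *Let $\delta>0$. Suppose that $\ell_2-\ell_1\ge\delta$, or that both loads are strictly admissible and $\ell_2-\ell_1\ge\delta t$. Then $u_1\le u_2$ for all corresponding barrier solutions.*

**(c)** *For every $\ell$, at most countably many of the loads $\ell+\lambda$, $\lambda\in\mathbb R$, belong to $\mathcal N$. If $\ell$ is strictly admissible, the same holds for the loads $\ell+\lambda t$.*

*If $X\hookrightarrow W^{1,1}(0,T;L^\infty)$ is a Banach space containing the constants, then $\mathcal N\cap X$ is covered by countably many Lipschitz graphs over a closed hyperplane. In particular it is meagre in $X$.*

**(d)** *Let $\ell\notin\mathcal N$ be admissible, with solution $u$. Then the whole family (7) converges to $u$ in $L^2(Q)$ as $\varepsilon\to0$ and $\tau/\varepsilon\to0$, for every $\gamma$. In the setting of [13] recalled above, so does the whole family of time-continuous viscous solutions, and $u$ is the unique BV solution.*

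*If moreover $\ell$ is strictly admissible and $\ell_n\to\ell$ uniformly, then any barrier solutions for $\ell_n$ converge to $u$ in $L^2(Q)$.*

**Theorem 2 (convex energies).** *Let $u_1,u_2$ be barrier or strong solutions for loads $\ell_1,\ell_2$. The memory need not be cooperative.*

**(a)** *Let $U$ be as in (E1), with $W$ convex. In place of (H), allow loads in $\mathcal C$, Lipschitz $\kappa_\pm\ge0$ (or $\kappa_-\equiv\infty$), and any $H:L^\infty(0,T;L^2)\to\mathcal C$ such that*
$$\Big\|\max_{[0,t]}|Hv-Hw|\Big\|_2\le L\int_0^t\|v-w\|_2\,ds. \tag{8}$$
*Then $\|u_1-u_2\|_{L^\infty(0,T;L^2)}\le C\|\ell_1-\ell_2\|_{\mathcal C}$.*

**(b)** *Let $U$ be as in (E2), with $W(s)-\frac\alpha2s^2$ convex for some $\alpha>0$, and assume (H). Then $\|u_1-u_2\|_{L^\infty(Q)}\le C\|\ell_1-\ell_2\|_{L^\infty(Q)}$.*

*In both cases $C$ is independent of the loads, and solutions are unique.*

Condition (8) holds for $Hu=y_0+\int_0^tu$. It also holds for the nonlinear Volterra operators of [2] when their Lipschitz conditions hold in $L^2$. Note that $W^{1,1}(0,T;L^2)\subset\mathcal C$.

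**Corollary 3.** *In Theorem 2(a), let $W=0$, $u_0=0$, $\kappa_-\equiv\infty$, $\kappa_+\in C^1$ and $Hu=y_0+\int_0^tu$. Then the map from $\{\ell\in H^1(0,T;L^2):\ell(0)=0\}$ to the strong solution in $L^2(Q)$ is well defined, globally Lipschitz and Hadamard directionally differentiable.*

Directional differentiability was known for scalar hysteresis operators [4] and certain polyhedral sweeping processes [3].

The order structure (U2) is essential throughout. We do not treat the abstract energies without (U2) that [2] allows, nor $H^1$-viscosity in the nonconvex case.

## 3. Chains cannot pass barriers

**Lemma 4.** *Let $v_n\to v$ in $L^2$, all of finite energy, and let fixed-time thresholds $(a_n,b_n)$ converge to $(a,b)$ in $L^2$. If (3) holds for $v_n$ with constants $e_n\to e$, then it holds for $v$ with $e$.*

*Proof.* Let $w=v+h$ have finite energy. If $b$ is finite, test (3) with $w-v_n$ and use lower semicontinuity.

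In the irreversible case we may assume $h\ge0$. Test with $(w-v_n)^+\to h$. By (U2),
$$U(w\vee v_n)-U(v_n)\le U(w)-U(w\wedge v_n).$$
Since $w\wedge v_n\to v$, lower semicontinuity again gives the claim. ∎

Let $f\in L^2$. An *$f$-chain* is a finite sequence $v_0,\dots,v_K$ of finite energy, together with numbers $d_k\ge0$, such that

$$U(v_k)\le U(v_k-h)+\int fh+d_k\qquad\text{whenever }0\le h\le(v_k-v_{k-1})^+. \tag{9}$$

Its *defect* is $\sum d_k$. A chain may move up in some places and down in others. The next lemma shows that its running maximum still satisfies an energy inequality.

**Lemma 5.** *Let $z_0\ge v_0$ have finite energy, and put $z_k=z_{k-1}\vee v_k$. Then*
$$U(z_k)\le U(z_0)+\int f(z_k-z_0)+\sum_{j\le k}d_j.$$

*Proof.* Put $h=z_k-z_{k-1}=(v_k-z_{k-1})^+$. This is allowed in (9) because $z_{k-1}\ge v_{k-1}$. Also $v_k-h=v_k\wedge z_{k-1}$. By (U2) and (9),
$$U(z_k)-U(z_{k-1})\le U(v_k)-U(v_k-h)\le\int fh+d_k.$$
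Sum over $k$. ∎

**Lemma 6 (no passing).** *Let $(v_k^n)_k$ be $f_n$-chains whose defects tend to $0$. Suppose that $f_n\to f$ and $v_0^n\to v$ in $L^2$, that $U(v_0^n)\to U(v)<\infty$, and that $\max_k\|v_k^n-v_{k-1}^n\|_1\to0$. If $v\le\psi$ and $\partial U(\psi)\ge f+\delta$ with $\delta>0$, then*
$$\max_k\|(v_k^n-\psi)^+\|_1\to0.$$
*If $\omega=0$, the condition on the step size can be dropped.*

*Proof.* Put $z_0^n=\psi\vee v_0^n$, so that $z_0^n\to\psi$. By (U2) and lower semicontinuity,
$$U(z_0^n)\le U(\psi)+U(v_0^n)-U(\psi\wedge v_0^n)\le U(\psi)+o(1).$$
Lemma 5 and the superlinear growth of $U$ show that the running maxima $z_k^n$ are bounded in $L^2$. Hence, uniformly in $k$,
$$U(z_k^n)\le U(\psi)+\int f(z_k^n-\psi)+o(1).$$
Put $y_k^n=\|z_k^n-\psi\|_1$. The hypothesis on $\psi$ gives
$$\big(\delta-\omega(y_k^n)\big)\,y_k^n\le o(1)\qquad\text{uniformly in }k.$$
If $\omega=0$, this finishes the proof.

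Otherwise fix any $\eta>0$ with $\omega(2\eta)\le\delta/2$. For large $n$, no $y_k^n$ lies in $[\eta,2\eta]$. Also $y_0^n<\eta$ and
$$0\le y_k^n-y_{k-1}^n\le\|v_k^n-v_{k-1}^n\|_1<\eta.$$
So $y_k^n<\eta$ for all $k$. Since $(v_k^n-\psi)^+\le z_k^n-\psi$, the claim follows. ∎

When $b$ is finite, the reflection $v\mapsto-v$ exchanges the two implications in (6). When $b=\infty$, the second follows from monotonicity in time. So in the next two sections we only verify the first.

## 4. BV solutions are barrier solutions

**Proposition 7.** *Under (U1)–(U3), every BV solution with thresholds in $C([0,T];L^\infty)$ is a barrier solution. So is every strong solution with thresholds in $\mathcal C$.*

*Proof.* Consider a BV solution. In the irreversible case, (5) forces $v$ to be nondecreasing.

Let $D$ consist of $0$ and all times that have exactly one preimage under $\hat t$. Its complement is countable. These preimages lie outside $G$, and $0\notin G$ by admissibility. So $u$ is stable on $D$.

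Fix $s<t$ in $D$, with corresponding parameters $r'<r''$ outside $G$. We take $r'=0$ if $s=0$.

*Step 1: a partition.* Let $\eta>0$. We construct $r'=r_0<\dots<r_K=r''$ such that, with $v_k=v(r_k)$, $t_k=\hat t(r_k)$ and $\Delta_k=v_k-v_{k-1}$,

$$\|\Delta_k\|\le\eta,\qquad t_k-t_{k-1}\le\eta,\qquad\sum_k\mathfrak e(t_{k-1},v_{k-1})\|\Delta_k\|\le\int_{G\cap(r',r'')}\mathfrak e\|v'\|. \tag{10}$$

Choose $\sigma>0$ so that $\hat t$ and $v$ change by at most $\eta$ on parameter intervals of length $3\sigma$. Only finitely many components of $G\cap(r',r'')$ are longer than $\sigma$. The rest of $[r',r'']$ can be partitioned with mesh at most $3\sigma$ by points outside $G$. Steps starting at these points contribute nothing to the sum.

On each long component, $\hat t$ is constant. Reparametrize $v$ there by arclength for $\|\cdot\|$, over an interval $J$ that may be unbounded. Averaging over $\theta\in(0,\eta)$ gives a $\theta$ with
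$$\eta\sum_{\xi\in(\theta+\eta\mathbb Z)\cap\operatorname{int}J}\mathfrak e(\xi)\le\int_J\mathfrak e.$$
Use these points as nodes. If $J$ is unbounded, keep finitely many consecutive nodes, such that the first and last states are within $\eta$ of the states at the ends of the component. This is possible because $v$ is continuous. The step from the left endpoint starts at a stable state and contributes nothing. This proves (10).

*Step 2: the nodes form a chain.* Let $0\le h\le\Delta_k^+$. Then $|\Delta_k-h|\le|\Delta_k|$ and

$$R_{t_{k-1}}(\Delta_k-h)=R_{t_{k-1}}(\Delta_k)+\int a(t_{k-1})h. \tag{11}$$

Test (3) at $v_{k-1}$ with $\Delta_k-h$. This gives (9) with $f=\max_{[s,t]}a$ and
$$d_k=U(v_k)-U(v_{k-1})+R_{t_{k-1}}(\Delta_k)+\mathfrak e(t_{k-1},v_{k-1})\|\Delta_k\|+\rho(\Delta_k).$$
The choice $h=0$ shows that $d_k\ge0$.

*Step 3: the defect is small.* Let $o_\eta(x)$ be the largest oscillation of $a(\cdot,x)$ or $b(\cdot,x)$ on a time interval of length $\eta$. By sublinearity,
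$$\sum_kR_{t_{k-1}}(\Delta_k)\le\int_{r'}^{r''}R_{\hat t}(dv)+\|o_\eta\|_\infty\operatorname{Var}_{L^1}(v).$$
Together with (5) and (10), this gives
$$\sum_kd_k\le\big(\|o_\eta\|_\infty+\omega(C\eta)\big)\operatorname{Var}_{L^1}(v)\to0\qquad(\eta\to0).$$
All these chains run from $u(s)$ to $u(t)$. Lemma 6 now yields (6).

For a strong solution, take any sufficiently fine partition of $[s,t]$. In Step 3, replace $\|o_\eta\|_\infty\operatorname{Var}_{L^1}(v)$ by $\|o_\eta\|_2\int_0^T\|\dot u\|_2$. This tends to $0$ by dominated convergence. ∎

## 5. Limits of the viscous scheme

**Proposition 8.** *Assume (U1)–(U3) and (H). Let $\ell_n\to\ell$ in $W^{1,1}(0,T;L^\infty)$, with $\ell$ admissible, and let $\varepsilon_n\to0$ and $\tau_n/\varepsilon_n\to0$. Then a subsequence of the discrete solutions $\bar u_n$ converges in $L^2(Q)$ to a barrier solution for $\ell$.*

*Proof.* Minimizers in (7) exist by (U1). We drop the index $n$ where convenient and write $\Delta_k=u^k-u^{k-1}$.

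*Compactness.* Comparing $u^k$ with $u^{k-1}$ gives
$$U(u^k)+\kappa_0\|\Delta_k\|_1+\frac{\varepsilon}{2\tau}\|\Delta_k\|^2\le U(u^{k-1})+\int\ell_n(t_k)\Delta_k.$$
After summation by parts, the load terms contribute at most $C\max_j\|u^j\|_2$. Hence (U1) yields

$$\max_kU(u^k)+\sum_k\|\Delta_k\|_1+\frac\varepsilon\tau\sum_k\|\Delta_k\|^2\le C. \tag{12}$$

In particular $\max_k\|\Delta_k\|\to0$.

By Helly's theorem, a subsequence converges in $L^2$ at every time, and therefore in $L^2(Q)$. The limit $u$ has bounded energy and bounded variation in $L^1$. It is nondecreasing in the irreversible case. By (H), the thresholds $(a_n,b_n)$ converge in $\mathcal C$ to those of $u$.

*Stability.* Compare $u^k$ with $u^k+\theta h$, use sublinearity, and let $\theta\downarrow0$. By (4), the slope at $(t_k,u^k)$ is at most $e_k=\frac\varepsilon\tau\|\Delta_k\|$. By (12), $\sum_k\tau e_k^2\le C\varepsilon$.

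Along a further subsequence, the piecewise constant interpolants of $e_k$ therefore tend to $0$ almost everywhere. Let $D$ be the set where they do, together with $0$. By Lemma 4, $u$ is stable on $D$.

*Convergence of energies.* Let $s\in D$, $w_n=\bar u_n(s)$ and $w=u(s)$. We claim that $U(w_n)\to U(w)$. Only the upper bound for $s>0$ needs proof. If $b$ is finite, test (3) at $w_n$ with $w-w_n$.

In the irreversible case, test with $(w-w_n)^+$ to get $U(w_n)\le U(w\vee w_n)+o(1)$. Comparing $u^k$ with $u^k-h$ in (7) gives, as in (11),

$$U(u^k)\le U(u^k-h)+\int a_n(t_k)h\qquad(0\le h\le\Delta_k^+). \tag{13}$$

So the iterates from $u_0$ to $w_n$ form a $C$-chain with zero defect, for a constant $C$. Lemma 5 with $z_0=w\ge u_0$ gives
$$U(w\vee w_n)\le U(w)+C\|(w_n-w)^+\|_1.$$
This proves the claim.

*Barriers.* Let $s<t$ in $D$. Inequality (13) holds for finite $b$ as well. It shows that the iterates from $\bar u_n(s)$ to $\bar u_n(t)$ form an $f_n$-chain with zero defect, where $f_n=\max_{[s,t]}a_n$. All hypotheses of Lemma 6 have been checked, and (6) follows. ∎

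## 6. Proof of Theorem 1

**(a)** This is Propositions 7 and 8.

**(b)** Suppose first that $\ell_2-\ell_1\ge3\delta$. Let $D$ be the intersection of the two sets of good times. Choose $\tau>0$ so that all thresholds oscillate by at most $\delta$ on time intervals of length $\tau$.

Assume that $s\in D$ and $u_1\le u_2$ on $D\cap[0,s]$. This holds for $s=0$. By cooperativity, $Hu_1(s)\le Hu_2(s)$, and so
$$a_2(s)\ge a_1(s)+3\delta,\qquad b_2(s)\ge b_1(s)+3\delta.$$
Let $t\in D\cap(s,s+\tau]$.

First advance $u_1$. Since $u_2(s)$ is stable,
$$\partial U(u_2(s))\ge a_2(s)\ge\max_{[s,t]}a_1+\delta.$$
Thus $u_2(s)$ is an upper barrier for $u_1$, and $u_1(t)\le u_2(s)$.

Now advance $u_2$. Since $u_1(t)$ is stable,
$$\partial U(u_1(t))\le b_1(t)\le\min_{[s,t]}b_2-\delta.$$
Thus $u_1(t)$ is a lower barrier for $u_2$, and we have just shown that it lies below $u_2(s)$. Hence $u_1(t)\le u_2(t)$.

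Since $D$ is dense, finitely many such steps cover $D$.

In the second case of (b), $u_0$ is both an upper and a lower barrier on a short initial interval. So $u_1=u_2=u_0$ at the times of $D$ in that interval. Start the induction at such a time $s>0$, after which the loads have a uniform positive gap.

**(c)** For $q\in\mathbb Q$, let $\mathcal N_q$ be the set of loads having barrier solutions $u,\tilde u$ with
$$\int_Qu\wedge\tilde u<q<\int_Qu\vee\tilde u.$$
Then $\mathcal N=\bigcup_q\mathcal N_q$. If $\ell_1,\ell_2$ are as in (b), any such pairs satisfy $u_1\vee\tilde u_1\le u_2\wedge\tilde u_2$. So $\ell_1$ and $\ell_2$ cannot lie in the same $\mathcal N_q$. Each line in the statement therefore meets each $\mathcal N_q$ at most once.

Write $X=Z\oplus\mathbb R1$, with $Z$ a closed hyperplane. If $z_1+\lambda_1$ and $z_2+\lambda_2$ both lie in $\mathcal N_q$, the same observation gives
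$$|\lambda_1-\lambda_2|\le\|z_1-z_2\|_{L^\infty(Q)}\le C\|z_1-z_2\|_X.$$
By McShane's extension theorem, $\mathcal N_q\cap X$ lies in the graph of a Lipschitz function on $Z$.

**(d)** By Proposition 8, every sequence of discrete solutions has a subsequence converging to a barrier solution, which must be $u$. For time-continuous viscous solutions, use [13] and Proposition 7 in the same way.

Now let $\ell$ be strictly admissible. For large $j$, choose solutions $u_j^\pm$ for the loads $\ell\pm1/j$ that are limits of (7). Approximate each within $1/j$ in $L^2(Q)$ by a discrete solution with $\varepsilon,\tau/\varepsilon\le1/j$. Proposition 8 then shows that $u_j^\pm\to u$.

For fixed $j$ and large $n$, part (b) places every solution for $\ell_n$ between $u_j^-$ and $u_j^+$. This proves the last assertion. ∎

**Remark (energetic solutions).** Parts (b) and (c) also hold within the class of energetic solutions [14], without (U3). These solutions are globally stable and satisfy the energy balance without a viscous term. Set $\omega=0$ in all definitions, so that stability means global stability. Steps 2 and 3 of Proposition 7 then apply to any fine partition in time, and Lemma 6 needs no bound on the step size. The proofs of (b) and (c) are unchanged.

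## 7. Convex energies

### Proof of Theorem 2

We take $\omega=0$. By Proposition 7, it suffices to consider barrier solutions.

*Step 1: a shifted form of (U2).* In case (a), let $0\le g\in L^2$ and $\chi=A^{-1}g$. Testing with $\chi^-$ shows that $\chi\ge0$. In case (b), let $g\ge0$ be a constant and $\chi=g/\alpha$. We claim that, for $v,w$ of finite energy and $h=(v-w-\chi)^+$,

$$U(v-h)+U(w+h)\le U(v)+U(w)-\int gh. \tag{14}$$

On $\{h>0\}$, the numbers $v-h=w+\chi$ and $w+h=v-\chi$ lie between $w$ and $v$, and their sum is $v+w$. So any convex zero-order term does not increase.

In case (a), put $z=v-w-\chi$. The quadratic part changes by
$$-\mathcal A(v-w-h,h)=-\mathcal A(\chi,h)+\mathcal A(z^-,z^+)\le-\int gh.$$
In case (b), the two gradients are merely exchanged on $\{h>0\}$. The part $\frac\alpha2s^2$ of $W$ contributes $-\alpha\int\chi h=-\int gh$. This proves (14).

*Step 2: comparison with a shift.* Fix $t^*\le T$ and put
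$$g_0=\max_{[0,t^*]}\big(|a_1-a_2|\vee|b_1-b_2|\big).$$
Let $o_\tau$ be the largest oscillation of the four thresholds on time intervals of length $\tau$. In case (b), replace $g_0$ and $o_\tau$ by their $L^\infty$ norms. Take $g=g_0+o_\tau+2\delta$ in Step 1.

We show that $u_1\le u_2+\chi$ on $D\cap[0,t^*]$, where $D$ is the common set of good times. Suppose this holds at $s\in D$, and let $t\in D$ with $s<t\le\min\{s+\tau,t^*\}$.

Put $f=\max_{[s,t]}a_1+\delta$, so that $f\le a_2(s)+g-\delta$. Let $\psi$ minimize $U(z)-\int fz$ over $z\ge u_1(s)$. Then $\partial U(\psi)\ge f$, so $u_1(t)\le\psi$ by (6).

Let $h=(\psi-u_2(s)-\chi)^+$. Then $\psi-h\ge u_1(s)$. Minimality of $\psi$ and stability of $u_2(s)$ give
$$U(\psi-h)\ge U(\psi)-\int fh,\qquad U(u_2(s)+h)\ge U(u_2(s))+\int a_2(s)h.$$
Adding these and using (14) yields $\int(g+a_2(s)-f)h\le0$. Hence $h=0$, and

$$u_1(t)\le u_2(s)+\chi. \tag{15}$$

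In the irreversible case, this completes the induction step.

Otherwise put $f'=\min_{[s,t]}b_2-\delta$, so that $f'\ge b_1(t)-g+\delta$. Let $\psi'$ minimize $U(z)-\int f'z$ over $z\le u_2(s)$. Then $u_2(t)\ge\psi'$ by (6). For $h=(u_1(t)-\psi'-\chi)^+$, inequality (15) gives $\psi'+h\le u_2(s)$.

Minimality of $\psi'$, stability of $u_1(t)$ and (14) now yield $\int(g+f'-b_1(t))h\le0$. So $h=0$ and $u_1(t)\le u_2(t)+\chi$.

Let $\tau,\delta\to0$ and exchange the two solutions. For almost every $t\le t^*$ we obtain

$$|u_1(t)-u_2(t)|\le A^{-1}g_0\ \text{ in case (a)},\qquad|u_1(t)-u_2(t)|\le g_0/\alpha\ \text{ in case (b)}. \tag{16}$$

*Step 3: memory.* Let $m(t)$ be the norm of $u_1-u_2$ in $L^\infty(0,t;L^2)$ in case (a), and in $L^\infty((0,t)\times\Omega)$ in case (b). It is finite by (16). Combining (16) with (8) or (H) gives
$$m(t)\le C\,\|\ell_1-\ell_2\|_*+C\int_0^tm(s)\,ds,$$
where $\|\cdot\|_*$ is the load norm in the statement. Gronwall's lemma finishes the proof. ∎

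### Quadratic energies

Let $W=0$ in (E1), and prescribe thresholds in $W^{1,1}(0,T;L^2)$. Then (1) is the sweeping process in $V$ by the closed convex sets $\{v:a(t)\le Av\le b(t)\}$. These sets move absolutely continuously in the Hausdorff distance. By Moreau's theorem [16], the process has an absolutely continuous solution, which is a strong solution.

**Remark (loads in $V^*$).** For $W=0$ and $H$ with values in $W^{1,1}(0,T;L^2)$, uniqueness extends to the loads $\ell\in H^1(0,T;V^*)$ of [2].

Given two solutions in $H^1(0,T;V)$, freeze their histories. Absorb $\ell(0)$ into $U$, which preserves (U1)–(U3) and (14). Approximate $\ell-\ell(0)$ in $H^1(0,T;V^*)$ by loads in $H^1(0,T;L^2)$ that vanish at $0$. The frozen solutions converge in $C([0,T];V)$ by the usual monotonicity estimate. So (16) passes to the limit, and Step 3 applies.

### Proof of Corollary 3

For $a\in H^1(0,T;L^2)$ with $a(0)\le0$, let $M(a)$ be the strong solution with thresholds $(a,\infty)$.

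The proof of (15) used only the stability of $u_2(s)$. It therefore shows that $M(a)\le z$ for every nondecreasing $V$-valued $z\ge0$ with $Az\ge a$. Taking $z$ to be a convex combination of two solutions shows that $M$ is pointwise convex.

By (16), $M$ extends to a pointwise convex Lipschitz map from $\{a\in\mathcal C:a(0)\le0\}$ to $L^2(Q)$. In directions that vanish at time $0$, its difference quotients are monotone and dominated. So they converge in $L^2(Q)$.

Since $\kappa_+$ is $C^1$ and Lipschitz, it induces a Lipschitz, Gâteaux differentiable map on $\mathcal C$. Hence
$$\Phi(\ell,u)=M(\ell-\kappa_+(Hu))$$
is Lipschitz and directionally differentiable. By (8) and (16), it is a uniform contraction in $u$ for an exponentially weighted norm on $L^2(Q)$. Its fixed point $u=S(\ell)$ is the strong solution.

For a direction $k$, the map $w\mapsto\Phi'(\ell,u;k,w)$ is also a contraction. Let $w$ be its fixed point. Then
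$$\|S(\ell+\theta k)-u-\theta w\|_{L^2(Q)}\le C\|\Phi(\ell+\theta k,u+\theta w)-u-\theta w\|_{L^2(Q)}=o(\theta).$$
A Lipschitz map that is directionally differentiable is Hadamard directionally differentiable. ∎

The use of pointwise convexity here follows Christof [6].

## 8. Sharpness

### The exceptional set can have codimension exactly one

Consider (2) with Neumann conditions, $W(u)=(u^2-1)^2/4$, $u_0=-1$ and $T=2$. Put $c_*=1+2/(3\sqrt3)$. Let $\ell$ be constant in space, $C^2$-close to $c_*\sin t$, and such that $\max\ell=c_*$.

A spatially constant solution rests until $\ell=1$. It then follows $W'(u)=\ell-1$ and reaches $-1/\sqrt3$ when $\ell$ is maximal. From that time on it can stay at $-1/\sqrt3$. It can also jump to $2/\sqrt3$ and stay there.

Both final states satisfy $W'=c_*-1$ and remain stable. Take $\gamma=1$. Along the jump through constant states, $\mathfrak e=|\Omega|^{1/2}(c_*-1-W'(v))$, so (5) holds with equality. Both evolutions are therefore BV solutions. Thus $\mathcal N$ contains a piece of the hypersurface $\{\max\ell=c_*\}$ in $X=C^2[0,2]$.

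### Theorem 2 fails for vector-valued states

Take the state space $\mathbb R^2=\mathbb C$, the energy $\frac12|q|^2$, the dissipation $(Hq)^+|\dot q|$, and the initial value $q(0)=0$. Let
$$Hq(t)=\int_0^tB(t-s,q(s))\,ds,\qquad B(\sigma,y)=2\sigma+16\sigma^3-16|y|.$$
Thus $Hq(t)=t^2+4t^4-16\int_0^t|q|$. On $[0,1]$, take the load
$$\ell(t)=e^{i/t}\Big(t^3+t^2\frac{3t-i}{\sqrt{1+9t^2}}\Big),\qquad\ell(0)=0.$$
This load is Lipschitz, and the data satisfy the hypotheses of the abstract existence theorem in [2]. The inclusion is
$$\ell-q\in(Hq)^+\,\partial|\cdot|(\dot q).$$

The function $q\equiv0$ solves it, because $|\ell|^2\le t^4+7t^6\le(t^2+4t^4)^2$.

So does $q=t^3e^{i/t}$. For this function, $Hq=t^2$ and $\dot q=t(3t-i)e^{i/t}$, so that $\ell-q=t^2\dot q/|\dot q|$.

Hence Lipschitz Volterra memory can destroy uniqueness for a quadratic energy in the plane. The scalar version of this problem has at most one solution, by Theorem 2(a) with $\Omega$ a single point. The use of a rotating force near a vanishing friction bound is in the spirit of Ballard's example for Coulomb friction [1].
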